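\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\eff}{\operatorname{eff}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\T}{\mathrm{\scriptscriptstyle T}}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\large\bf Sharp efficiency bounds for the convex approach to optimum design\\ with correlated observations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent Abstract: The virtual noise method gives a convex upper bound on the performance of exact $n$-point designs when the errors are correlated. We find the whole range of its tuning parameters on which it is convex, and we determine how far the bound can be from the best exact design. Let $p$ be the number of parameters and $\gamma$ the smallest eigenvalue of the correlation matrix. Some exact design always reaches the fraction $\gamma(n-p+1)/n$ of the bound for the A- and D-criteria. For the A-criterion this constant is best possible for all $n$, $p$ and $\gamma$. For the D- and E-criteria we obtain constants that are best possible when $n$ and $p$ grow proportionally. Unless $\mathrm{P}=\mathrm{NP}$, no bound computable in polynomial time improves on the factor $\gamma$.

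\section{Introduction and motivation}

Designs for regression with correlated errors, as needed for monitoring networks and computer experiments, are usually found by heuristics. P\'azman, Hainy and M\"uller (2022) provided a way to judge them. They perturbed the observations by a virtual noise governed by a design measure. Their main theorem says that the resulting criterion is concave if a tuning parameter $\kappa$ lies below the smallest eigenvalue of the covariance matrix. The maximum over design measures is then a computable upper bound for all exact designs. Hainy, M\"uller and P\'azman (2025) extended this to virtual noise proportional to the error variances, and showed that the method contains the sensor selection relaxation of Liu et al.\ (2016).

These results are one-sided. If a design has low efficiency relative to the bound, the fault may lie with the design or with the bound. The bound has been found close in many examples, but to our knowledge no general guarantee has been proved.

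In this paper we strengthen the concavity theorem to a necessary and sufficient condition, and we make the bound two-sided with sharp constants. The worst-case loss splits into two factors. One is the smallest eigenvalue of the correlation matrix. The other depends only on $n$ and $p$ and is already present for independent observations.

\section{Problem description and theory}

\subsection{The setup}

On the design space $\{1,\dots,N\}$ we consider the model $y_i=f_i^\T\theta+\varepsilon_i$ with $\theta\in\mathbb{R}^p$. The errors have mean zero and a known positive definite covariance matrix $C$. The $N\times p$ matrix $F$ with rows $f_i^\T$ has rank $p$. An exact design is a set $\Tc$ of $n$ distinct points, where $p\le n\le N$. Its information matrix is
\[
M_\Tc=F_\Tc^\T C_\Tc^{-1}F_\Tc ,
\]
where $F_\Tc$ consists of the rows in $\Tc$ and $C_\Tc$ is the principal submatrix. We use the same notation for sets of other sizes, and write $\preceq$ for the L\"owner ordering.

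The A-, D- and E-criteria are taken in their homogeneous forms,
\[
\Phi_A(M)=p/\tr(M^{-1}),\qquad \Phi_D(M)=(\det M)^{1/p},\qquad \Phi_E(M)=\lambda_{\min}(M),
\]
with value zero at singular matrices. All three lie between $\lambda_{\min}(M)$ and $\tr(M)/p$.

\subsection{Some results from the literature}

For independent observations \emph{with replications allowed}, exact designs are known to reach the following fractions of the approximate optimum under the A-, D- and E-criteria:
\begin{equation}\label{known}
\frac{n-p+1}{n},\qquad \left\{\frac{n!}{(n-p)!\,n^p}\right\}^{1/p},\qquad \left(1-\sqrt{\frac{p-1}{n}}\right)^2 .
\end{equation}
See Nikolov, Singh and Tantipongpipat (2022), who also showed that the first constant is sharp, Singh and Xie (2020), and Lau, Wang and Zhou (2025). The last paper derives all three from interlacing polynomials and leaves the extension to unreplicated designs open. Without replications, efficiency $1-\epsilon$ is known once $n$ exceeds a multiple of $p/\epsilon$ for the A- and D-criteria (Lau and Zhou, 2022), or of $p/\epsilon^2$ for the E-criterion (Allen-Zhu et al., 2021).

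For correlated errors and $p=1$, maximizing $M_\Tc$ is the problem of choosing $n$ regressors with the largest $R^2$. Das and Kempe (2011) proved that forward selection has efficiency at least $1-e^{-\lambda}$, where $\lambda$ is the smallest eigenvalue among the principal submatrices of order $2n$ of the correlation matrix. In terms of $\gamma$ alone this gives $1-e^{-\gamma}$. Lin, Mirrokni and Woodruff (2026) proved a related hardness result, on the sparsity attainable at a given condition number, under a small-set expansion hypothesis.

\subsection{Virtual noise}

Let $\Xi=\{\xi:\sum_i\xi_i=1,\ 0\le\xi_i\le1/n\}$. We allow one tuning parameter $\kappa_i>0$ per point and put $K=\diag(\kappa_i)$. The virtual noise at point $i$ has variance $\kappa_i(1/n-\xi_i)/\xi_i$. With $S=C-K$, the information matrix of the perturbed model is
\begin{equation}\label{Mxi}
M(\xi)=F^\T\left\{S+K\diag(n\xi)^{-1}\right\}^{-1}F ,
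\end{equation}
all matrices being restricted to the support of $\xi$. If $\xi$ is uniform on an exact design $\Tc$, then $M(\xi)=M_\Tc$. Hence
\[
\Phi^*=\max_{|\Tc|=n}\Phi(M_\Tc)\ \le\ \bar\Phi=\max_{\xi\in\Xi}\Phi\{M(\xi)\}.
\]
P\'azman et al.\ (2022) take $K=\kappa I$, and Hainy et al.\ (2025) take $K=\kappa\diag(C_{ii})$.

\begin{theorem}\label{concave}
If $K\preceq C$, then $\xi\mapsto\Phi\{M(\xi)\}$ is concave on $\Xi$ for every concave increasing criterion $\Phi$. If $K\not\preceq C$ and $N>n$, then there is a one-parameter model for which $\xi\mapsto M(\xi)$ is not concave.
\end{theorem}

The first statement is essentially a rescaling of the two earlier versions. The second shows that it cannot be extended. The proof is in the appendix.

\subsection{The efficiency theorem}

From now on $K\preceq C$. Define
\[
\gamma(\xi)=\Big(\sum_i\xi_i\,C_{ii}/\kappa_i\Big)^{-1}\le1 .
\]
For $K=\gamma\diag(C_{ii})$ we have $\gamma(\xi)=\gamma$, and the largest admissible $\gamma$ is the smallest eigenvalue of the correlation matrix. We also need the function
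\[
\psi(x)=e^{-1}(1-x)^{1-1/x}\quad(0<x<1),\qquad\psi(1)=e^{-1},
\]
which behaves like $1-x/2$ for small $x$. Our main result is the following.

\begin{theorem}\label{main}
Let $K\preceq C$, and let $\xi\in\Xi$ have a nonsingular $M(\xi)$.
\begin{itemize}
\item[(a)] There is a probability distribution on the nonsingular exact $n$-point designs such that
\[
\mathbb{E}\big(M_\Tc^{-1}\big)\ \preceq\ \frac{n}{\gamma(\xi)\,(n-p+1)}\,M(\xi)^{-1}.
\]
\item[(b)] With $k=\max(n-1,p)$, some exact $n$-point design satisfies
\[
\Phi_D(M_\Tc)\ \ge\ \gamma(\xi)\,\frac kn\,\psi\Big(\frac pk\Big)\,\Phi_D\{M(\xi)\}.
\]
\item[(c)] Some exact $n$-point design satisfies
\[
M_\Tc\ \succeq\ \gamma(\xi)\,\frac{(\sqrt{n+1}-\sqrt p)^2}{n}\,M(\xi).
\]
\end{itemize}
\end{theorem}

The proof is given in the appendix. Part (c) applies to every increasing criterion. Part (a) applies, by Jensen's inequality, to every increasing homogeneous criterion for which $\Sigma\mapsto1/\Phi(\Sigma^{-1})$ is concave. This class contains $\Phi_A$, $\Phi_D$ and all linear criteria. For an optimal measure $\bar\xi$ we obtain
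\[
\gamma(\bar\xi)\,\frac{n-p+1}{n}\,\bar\Phi\ \le\ \Phi^*\ \le\ \bar\Phi .
\]
The case $C=K=I$ is the classical problem without replications. There Theorem~\ref{main} gives the first constant in \eqref{known} exactly, and the other two in the limit where $p/n$ tends to some $x\in(0,1)$.

\begin{remark}
The distribution in (a) is explicit. Put $\ell=n-p+1$ if $p>1$, and let $\ell\uparrow n$ if $p=1$. With $u_i=\gamma(\xi)\ell\xi_i$,
\begin{equation}\label{law}
\Pr(\Tc)\ \propto\ \Big(\ell-\sum_{i\in\Tc}u_i\Big)\prod_{i\in\Tc}\frac{u_i}{\kappa_i(1-u_i)}\ \det C_\Tc\,\det M_\Tc .
\end{equation}
Weighting by $\det M_\Tc$ is the proportional volume sampling of Nikolov et al.\ (2022). The first factor is borrowed from the sampling scheme of Sampford (1967), and is what yields the exact constant.

A design meeting the resulting A-bound can be found from $\xi$ in polynomially many arithmetic operations. The identity
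\[
\sum_{\Tc}\prod_{i\in\Tc}z_i\,\det C_\Tc\,\det(xI+M_\Tc)=x^p\det\{I+\diag(z)(C+FF^\T/x)\}
\]
gives by interpolation the total weight \eqref{law} of the designs that include and exclude prescribed points. It also gives this total with $\det M_\Tc$ replaced by the trace of the adjugate of $M_\Tc$. One decides the points in turn, keeping the branch on which the ratio of the second total to the first is smaller.
\end{remark}

\begin{remark}
The proof of (c) also gives a statement free of $\gamma$. If $W$ is any positive diagonal matrix with $\tr\{C(C+W)^{-1}\}<(\sqrt{n+1}-\sqrt p)^2$, then some exact $n$-point design has $M_\Tc\succeq F^\T(C+W)^{-1}F$. The trace is an effective dimension, of the kind used for Bayesian designs by Derezi\'nski, Liang and Mahoney (2020).
\end{remark}

\subsection{Optimality of the constants}

For $0<\gamma\le1$, let $\eff_\Phi(n,p,\gamma)$ be the infimum of $\Phi^*/\bar\Phi$ over all $N$, $F$, $C$ and $K$ with $\gamma\diag(C_{ii})\preceq K\preceq C$.

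\begin{theorem}\label{sharp}
For all $n\ge p\ge1$ and $0<\gamma\le1$,
\[
\eff_A(n,p,\gamma)=\gamma\,\frac{n-p+1}{n}.
\]
If $n,p\to\infty$ with $p/n\to x\in(0,1)$, then
\[
\eff_D(n,p,\gamma)\to\gamma\,\psi(x),\qquad \eff_E(n,p,\gamma)\to\gamma\,(1-\sqrt x)^2 .
\]
\end{theorem}

The lower bounds follow from Theorem~\ref{main}, since $\gamma(\xi)\ge\gamma$. The upper bounds are proved by the two examples in Section~\ref{sec:ex}.

For fixed $p$ and $n\to\infty$, all the constants tend to $\gamma$. One might hope that another relaxation would avoid this factor. The next theorem, proved in the appendix, excludes this.

\begin{theorem}\label{hard}
Fix $p\ge1$, a rational $\gamma\in(0,1)$, $\epsilon>0$ and $\Phi\in\{\Phi_A,\Phi_D,\Phi_E\}$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm computes, from $n$, $F$ and a correlation matrix $C\succeq\gamma I$, a number $b$ with $(\gamma+\epsilon)\,b\le\Phi^*\le b$.
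\end{theorem}

For $p=1$, Theorems~\ref{main} and~\ref{hard} show that $\gamma$ is the exact approximation threshold for subset selection in terms of the smallest eigenvalue.

\section{Examples}\label{sec:ex}

\subsection{General considerations}

Given $F$, let $P=F(F^\T F)^{-1}F^\T$ and take
\[
C=I-(1-\gamma)P,\qquad K=\gamma I .
\]
Then $C_{ii}\le1$ and $S=(1-\gamma)(I-P)\succeq0$, so this model is admissible in the definition of $\eff_\Phi$. Suppose that $\xi$ has full support and that $\diag(\xi)$ maps the column space of $F$ into itself. Then $S\diag(\xi)F=0$, and \eqref{Mxi} gives
\begin{equation}\label{ex1}
M(\xi)=\frac n\gamma\,F^\T\diag(\xi)F .
\end{equation}
Further, $C_\Tc F_\Tc=F_\Tc\{I-(1-\gamma)(F^\T F)^{-1}F_\Tc^\T F_\Tc\}$. So for a nonsingular exact design,
\begin{equation}\label{ex2}
M_\Tc^{-1}=(F_\Tc^\T F_\Tc)^{-1}-(1-\gamma)(F^\T F)^{-1}.
\end{equation}
Thus design measures gain the factor $1/\gamma$ from the correlation, while exact designs that are small relative to $N$ gain almost nothing.

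\subsection{Example 1: one dominant parameter}

This is a correlated version of the usual example for the first constant in \eqref{known}. Take $p$ groups of $L\ge n$ points and a small $\epsilon>0$. In group 1, $f_i$ is the first unit vector. In group $j\ge2$, it is the $j$th unit vector divided by $\epsilon$.

A nonsingular exact design meets every group, so it has at most $n-p+1$ points in group 1. By \eqref{ex2},
\[
\tr(M_\Tc^{-1})\ge\frac1{n-p+1}-\frac1L .
\]
Let $\xi$ be uniform within each group, with mass $\epsilon$ on each group $j\ge2$. By \eqref{ex1},
\[
\tr\{M(\xi)^{-1}\}=\frac\gamma n\left\{\frac1{1-(p-1)\epsilon}+(p-1)\epsilon\right\}.
\]
Letting $L\to\infty$ and $\epsilon\to0$ gives $\eff_A\le\gamma(n-p+1)/n$.

\subsection{Example 2: random regressors}

Fix a large integer $L$, put $N=Ln$, and let $F$ have independent standard normal entries. Let $p/n\to x\in(0,1)$. The number of exact designs is at most $(eL)^n$.

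For a standard normal $a\times p$ matrix with $a\ge p$, the largest singular value exceeds $\sqrt a+\sqrt p+t$ with probability at most $e^{-t^2/2}$. The same bound holds for the smallest to fall below $\sqrt a-\sqrt p-t$ (Davidson and Szarek, 2001). Hence, with probability tending to one,
\[
F^\T F\succeq n(\sqrt L-2)^2I,\qquad \max_\Tc\|F_\Tc\|^2\le n\{2+2\sqrt{\log(eL)}\}^2 .
\]
We have $C_\Tc\succeq\{1-\|F_\Tc\|^2/\lambda_{\min}(F^\T F)\}I$. Together with \eqref{ex1} for the uniform $\xi$, this gives
\begin{equation}\label{ex3}
M(\xi)\succeq(1-\epsilon_L)\frac n\gamma I,\qquad M_\Tc\preceq(1+\epsilon_L)F_\Tc^\T F_\Tc\quad\text{for all }\Tc,
\end{equation}
where $\epsilon_L\to0$ as $L\to\infty$.

Let $s_1,\dots,s_p$ be the singular values of $F_\Tc/\sqrt n$, and let $h$ be Lipschitz with constant $c$. By Mirsky's inequality, $p^{-1}\sum_jh(s_j)$ is Lipschitz in the entries of $F_\Tc$ with constant $c/\sqrt{np}$. By Gaussian concentration it deviates from its mean by more than $t$ with probability at most $2\exp\{-t^2np/(2c^2)\}$. Since $p\to\infty$, a union bound over all designs applies.

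The mean tends to $\int h(\sqrt y)\,d\mu_x(y)$, where $\mu_x$ is the Marchenko--Pastur law. The support of $\mu_x$ begins at $(1-\sqrt x)^2$, and $\int\log y\,d\mu_x(y)=\log\psi(x)$ (Bai and Silverstein, 2010). Take $h(s)=\log(\eta+s^2)$ and $h(s)=\max(1-\sqrt x+\eta-s,0)$, with $\eta>0$ arbitrarily small. It follows that, in probability,
\[
\max_\Tc\Phi_D(F_\Tc^\T F_\Tc/n)\le\psi(x)+o(1),\qquad
\max_\Tc\Phi_E(F_\Tc^\T F_\Tc/n)\le(1-\sqrt x)^2+o(1).
\]
Combining this with \eqref{ex3} and letting $L\to\infty$ completes the proof of Theorem~\ref{sharp}.

\section{Discussion}

The virtual noise bound now comes with a guarantee. In the worst case over correlation matrices with a given smallest eigenvalue, and for fixed $p$ and large $n$, no efficiently computable bound does better unless $\mathrm{P}=\mathrm{NP}$.

Two limitations remain. For the D- and E-criteria we have determined the worst case only in the limit, and for finite $n$ and $p>1$ our constants at $\gamma=1$ are slightly smaller than those in \eqref{known}. Also, a worst-case guarantee can be very conservative. In the rainfall example of P\'azman et al.\ (2022) one has $\gamma\approx0.024$, yet a design with D-efficiency above $0.99$ was found. By Theorem~\ref{sharp}, an explanation of such behaviour must use more about the model than $n$, $p$ and $\gamma$.

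\section*{References}
{\small
\begin{description}\setlength{\itemsep}{0pt}
\item Allen-Zhu, Z., Li, Y., Singh, A. and Wang, Y. (2021). Near-optimal discrete optimization for experimental design: a regret minimization approach. \emph{Math. Program.} 186.
\item Arora, S., Lund, C., Motwani, R., Sudan, M. and Szegedy, M. (1998). Proof verification and the hardness of approximation problems. \emph{J. ACM} 45.
\item Bai, Z. and Silverstein, J. W. (2010). \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer.
\item Darroch, J. N. (1964). On the distribution of the number of successes in independent trials. \emph{Ann. Math. Statist.} 35.
\item Das, A. and Kempe, D. (2011). Submodular meets spectral: greedy algorithms for subset selection, sparse approximation and dictionary selection. \emph{Proc. ICML}.
\item Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. \emph{Handbook of the Geometry of Banach Spaces}, Vol. I.
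\item Derezi\'nski, M., Liang, F. and Mahoney, M. W. (2020). Bayesian experimental design using regularized determinantal point processes. \emph{Proc. AISTATS}.
\item Feige, U. (1998). A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45.
\item Gurvits, L. (2008). Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all. \emph{Electron. J. Combin.} 15.
\item Hainy, M., M\"uller, W. G. and P\'azman, A. (2025). Practical aspects of the virtual noise convex optimum design approach for correlated responses. arXiv:2504.17651.
\item Lau, L. C., Wang, R. and Zhou, H. (2025). Experimental design using interlacing polynomials. \emph{Proc. SOSA}; arXiv:2410.11390.
\item Lau, L. C. and Zhou, H. (2022). A local search framework for experimental design. \emph{SIAM J. Comput.} 51.
\item Lin, H., Mirrokni, V. and Woodruff, D. P. (2026). The condition-number barrier in sparse least squares. arXiv:2608.02588.
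\item Liu, S., Chepuri, S. P., Fardad, M., Masazade, E., Leus, G. and Varshney, P. K. (2016). Sensor selection for estimation with correlated measurement noise. \emph{IEEE Trans. Signal Process.} 64.
\item Marcus, A. W., Spielman, D. A. and Srivastava, N. (2022a). Finite free convolutions of polynomials. \emph{Probab. Theory Related Fields} 182.
\item Marcus, A. W., Spielman, D. A. and Srivastava, N. (2022b). Interlacing families III: sharper restricted invertibility estimates. \emph{Israel J. Math.} 247.
\item Nikolov, A., Singh, M. and Tantipongpipat, U. (2022). Proportional volume sampling and approximation algorithms for A-optimal design. \emph{Math. Oper. Res.} 47.
\item P\'azman, A., Hainy, M. and M\"uller, W. G. (2022). A convex approach to optimum design of experiments with correlated observations. \emph{Electron. J. Stat.} 16; arXiv:2103.02989.
\item Ravichandran, M. (2016). Principal submatrices, restricted invertibility and a quantitative Gauss--Lucas theorem. arXiv:1609.04187.
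\item Raz, R. (1998). A parallel repetition theorem. \emph{SIAM J. Comput.} 27.
\item Sampford, M. R. (1967). On sampling without replacement with unequal probabilities of selection. \emph{Biometrika} 54.
\item Singh, M. and Xie, W. (2020). Approximation algorithms for D-optimal design. \emph{Math. Oper. Res.} 45.
\end{description}}

\appendix
\section*{Appendix}
\renewcommand{\thesection}{A.\arabic{section}}

\section{Proof of Theorem \ref{concave} on concavity}

Let $S\succeq0$. For $a\in\mathbb{R}^p$ and $\xi\in\Xi$, the ridge regression identity gives
\[
a^\T M(\xi)a=\min_{b\in\mathbb{R}^N}\Big\{\|b\|^2+\sum_i\frac{n\xi_i}{\kappa_i}\,(Fa-S^{1/2}b)_i^2\Big\}.
\]
This is a minimum of affine functions of $\xi$. So $M(\xi)$ is concave in the L\"owner ordering, and the first statement follows.

For the second, let $p=1$ and let $\xi$ be uniform, so that $0<\xi_i<1/n$. Choose $\delta\in\mathbb{R}^N$ with zero sum and no zero entry. Put $\Sigma=K\diag(n\xi)^{-1}$, and recall that $S+\Sigma\succeq C\succ0$. Differentiating \eqref{Mxi} twice gives
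\[
\frac{d^2}{dt^2}M(\xi+t\delta)\Big|_{t=0}=2g^\T\{(S+\Sigma)^{-1}-\Sigma^{-1}\}g,\qquad g=\Sigma\diag(\delta_i/\xi_i)(S+\Sigma)^{-1}F .
\]
As $F$ ranges over $\mathbb{R}^N$, so does $g$. Concavity for all $F$ thus forces $(S+\Sigma)^{-1}\preceq\Sigma^{-1}$, that is, $S\succeq0$. \qed

\section{Proof of the efficiency theorem (Theorem \ref{main})}

\subsection*{Notation}

We delete the points with $\xi_i=0$. If only $n$ points remain, $\xi$ is an exact design and there is nothing to prove. So let $N>n$ and all $\xi_i>0$. Write $\gamma=\gamma(\xi)$. For $0<\ell<n$ put
\[
u_i=\gamma\ell\xi_i\in(0,1),\qquad U=\diag(u_i),\qquad \Omega=U(I-U)^{-1},\qquad R=K^{-1}\Omega .
\]
Then $C+R^{-1}=S+KU^{-1}$. Since $S\succeq0$ and $\gamma\ell/n<1$, comparison with \eqref{Mxi} gives
\begin{equation}\label{scale}
M_\ell:=F^\T(C+R^{-1})^{-1}F\ \succeq\ \frac{\gamma\ell}{n}\,M(\xi).
\end{equation}
Let $\tilde C=R^{1/2}CR^{1/2}$, $\tilde S=R^{1/2}SR^{1/2}$ and $\tilde F=R^{1/2}F$. This rescaling does not change any $M_\Tc$. We have $\tilde C=\Omega+\tilde S$. Put
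\[
D=I+\Omega=(I-U)^{-1},\qquad H=I+\tilde C=D+\tilde S,
\]
so that $M_\ell=\tilde F^\T H^{-1}\tilde F$. By the definition of $\gamma(\xi)$, $\sum_i\tilde C_{ii}/D_{ii}=\sum_iu_iC_{ii}/\kappa_i=\ell$. Using also $(H^{-1})_{ii}\ge1/H_{ii}$ and $H_{ii}\ge D_{ii}$, we obtain
\begin{equation}\label{df}
\beta:=\tr(D^{-1}\tilde S)=\ell-\tr U\ge0,\qquad \tr(\tilde CH^{-1})\le\sum_i\tilde C_{ii}/H_{ii}\le\ell .
\end{equation}

For $0\le q\le p$, let the superscript $(q)$ denote the leading $q\times q$ block. Empty determinants equal one. Define
\[
d_q(\Tc)=\det\tilde C_\Tc\,\det M_\Tc^{(q)},\qquad Q_q(t)=\sum_\Tc t^{|\Tc|}d_q(\Tc),
\]
where the sum is over sets of all sizes. We shall use two standard identities:
\begin{equation}\label{ident}
\det(\tilde C+\tilde F\Lambda\tilde F^\T)_\Tc=\det\tilde C_\Tc\,\det(I+\Lambda M_\Tc),\qquad \sum_\Tc t^{|\Tc|}\det A_\Tc=\det(I+tA).
\end{equation}
Taking $\Lambda=\diag(\rho I_q,0)$ and comparing the coefficients of $\rho^q$ gives, for $t>0$,
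\begin{equation}\label{Q}
Q_q(t)=\det(I+t\tilde C)\,\det\big[F^\T\{C+(tR)^{-1}\}^{-1}F\big]^{(q)} .
\end{equation}

Now fix $1\le q\le p$. Let $F_1$ consist of the first $q-1$ columns of $\tilde F$, and let $f$ be its $q$th column. Let the columns of $V$ be an orthonormal basis of the orthogonal complement of the column space of $F_1$. A hat denotes compression to this space: $\hat C=V^\T\tilde CV$, $\hat S=V^\T\tilde SV$, $\hat U=V^\T UV$, and likewise for $D$, $H$ and $\Omega$. Put
\[
c=\det(F_1^\T F_1),\qquad \tau=\frac{Q_q(1)}{Q_{q-1}(1)}=\frac{\det M_\ell^{(q)}}{\det M_\ell^{(q-1)}},\qquad g=\frac{V^\T f}{\sqrt\tau},\qquad B=\hat C-gg^\T .
\]

\subsection*{Lemma A1}

\emph{We have $g^\T\hat H^{-1}g=1$. The eigenvalues of $B$ are $-1$ and positive numbers $\nu_1,\dots,\nu_{N-q}$, which are bounded above by distinct members of the list of eigenvalues of $\hat C$. With $\Pi(t)=\prod_j(1+\nu_jt)$ and $\Delta(\Tc)=d_q(\Tc)/\tau-d_{q-1}(\Tc)$,}
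\begin{align}
Q_{q-1}(t)&=c\,t^{q-1}\det(I+t\hat C),\label{g0}\\
\sum_\Tc t^{|\Tc|}\Delta(\Tc)&=c\,t^{q-1}(t-1)\Pi(t),\label{g1}\\
\sum_\Tc t^{|\Tc|}\Delta(\Tc)\sum_{i\notin\Tc}u_i&=c\,t^{q-1}(t-1)\Pi(t)\,\tr\{\hat U(I+tB)^{-1}\}.\label{g2}
\end{align}

\emph{Proof.} For symmetric $A$ put $A_\rho=A+\rho F_1F_1^\T$. Fix a small $t>0$ and let $\rho\to\infty$. Writing $I+tA_\rho$ in block form with respect to the column spaces of $F_1$ and $V$, we see that
\[
\rho^{1-q}\det(I+tA_\rho)\to c\,t^{q-1}\det(I+tV^\T AV),\qquad (I+tA_\rho)^{-1}\to V(I+tV^\T AV)^{-1}V^\T .
\]
By \eqref{ident}, $\rho^{1-q}\det(A_\rho)_\Tc$ tends to $d_{q-1}(\Tc)$ for $A=\tilde C$, and to $-\Delta(\Tc)$ for $A=\tilde C-ff^\T/\tau$. Summing over $\Tc$ gives \eqref{g0} and
\[
\sum_\Tc t^{|\Tc|}\Delta(\Tc)=-c\,t^{q-1}\det(I+tB).
\]
These are identities between polynomials, so they hold for all $t$. The left side of the last one vanishes at $t=1$ by the choice of $\tau$. Thus $I+B=\hat H-gg^\T$ is singular, which means $g^\T\hat H^{-1}g=1$. The claim on the other eigenvalues follows by interlacing with those of $\hat C\succ0$, and \eqref{g1} follows. Finally, by Cramer's rule,
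\[
\sum_{\Tc\not\ni i}t^{|\Tc|}\det(A_\rho)_\Tc=\det(I+tA_\rho)\,\{(I+tA_\rho)^{-1}\}_{ii}.
\]
Multiplying by $u_i$, summing over $i$ and passing to the limit gives \eqref{g2}. \qed

\medskip
We write $\Pi_j(t)=\Pi(t)/(1+\nu_jt)$. The coefficients of $t^s$ in $\Pi$ and $\Pi_j$ are denoted by $\pi_s$ and $\pi_s^{(j)}$.

\subsection*{Lemma A2}

\emph{Let $y_j$ be orthonormal eigenvectors of $B$ belonging to the $\nu_j$. Put $\bar u_j=y_j^\T\hat Uy_j$ and $\beta'=\tr U-\tr\hat U$. There are numbers $a_j,b_j\ge0$ such that}
\[
\nu_j-(1+\nu_j)\bar u_j=a_j+\nu_jb_j,\qquad \sum_ja_j\le\beta,\qquad\sum_jb_j\le\beta'.
\]

\emph{Proof.} For $A\succ0$, the matrix $A^{1/2}V(V^\T AV)^{-1}V^\T A^{1/2}$ is an orthogonal projector. Hence
\begin{equation}\label{proj}
V(V^\T AV)^{-1}V^\T\preceq A^{-1}.
\end{equation}
Since $I-\hat U=V^\T D^{-1}V$ and $\hat D\preceq\hat H$, both matrices
\[
X=I-\hat U-\hat D^{-1},\qquad Y=\hat D^{-1}-\hat H^{-1}
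\]
are positive semidefinite. From $I+B=\hat H-gg^\T$ and $g^\T\hat H^{-1}g=1$ we get $(I+B)\hat H^{-1}(I+B)=I+B$. Therefore $(1+\nu_j)\,y_j^\T\hat H^{-1}y_j=1$, and
\[
\nu_j-(1+\nu_j)\bar u_j=(1+\nu_j)(1-\bar u_j)-1=(1+\nu_j)\,y_j^\T(X+Y)y_j .
\]
So we may take $a_j=(1+\nu_j)\,y_j^\T Yy_j$ and $b_j=(1+1/\nu_j)\,y_j^\T Xy_j$.

The eigenvector of $B$ belonging to $-1$ is annihilated by both $I+B$ and $I+B^{-1}$. Hence, by \eqref{proj},
\[
\sum_ja_j=\tr\{(I+B)Y\}\le\tr(\hat HY)=\tr(\hat S\hat D^{-1})\le\tr(\tilde SD^{-1})=\beta .
\]
Next, $g^\T\hat C^{-1}g>g^\T\hat H^{-1}g=1$, so
\[
B^{-1}=\hat C^{-1}+\frac{\hat C^{-1}gg^\T\hat C^{-1}}{1-g^\T\hat C^{-1}g}\ \preceq\ \hat C^{-1}\ \preceq\ \hat\Omega^{-1}.
\]
Using $(I+\hat\Omega^{-1})(I-\hat D^{-1})=I$, we obtain
\[
\sum_jb_j=\tr\{(I+B^{-1})X\}\le\tr\{(I+\hat\Omega^{-1})X\}=\tr\{\hat\Omega^{-1}(\hat\Omega-\hat U)\}-\tr\hat U .
\]
As $\Omega-U=\Omega U\succeq0$, \eqref{proj} bounds the first trace on the right by $\tr\{\Omega^{-1}(\Omega-U)\}=\tr U$. \qed

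\subsection*{Proof of part (a)}

Take $q=p$, $m=n-p+1$, and $\ell\le m$ with $\ell<n$. For $|\Tc|=n$ put
\[
\phi(\Tc)=\ell-\sum_{i\in\Tc}u_i=\beta+\sum_{i\notin\Tc}u_i>0 .
\]
We claim that
\begin{equation}\label{claim}
\sum_{|\Tc|=n}\phi(\Tc)\Delta(\Tc)\ge0 .
\end{equation}
By \eqref{g1} and \eqref{g2}, this sum is $c$ times the coefficient of $t^m$ in
\[
(t-1)\Pi\,\big[\beta+\tr\{\hat U(I+tB)^{-1}\}\big]=\beta t\,\Pi-(\beta+\tr\hat U)\,\Pi+\sum_j(1+\nu_j)\bar u_j\,t\,\Pi_j .
\]
Here we expanded the trace in the eigenbasis of $B$ and used $(t-1)\Pi_j=(1+\nu_j)t\,\Pi_j-\Pi$. Now $\beta+\tr\hat U=\ell-\beta'$ and $\ell\pi_m\le m\pi_m=\sum_j\nu_j\pi_{m-1}^{(j)}$. By Lemma A2, the coefficient is therefore at least
\[
\beta\pi_{m-1}+\beta'\pi_m-\sum_j(a_j+\nu_jb_j)\,\pi_{m-1}^{(j)} .
\]
This is nonnegative, because $\pi_{m-1}^{(j)}\le\pi_{m-1}$ and $\nu_j\pi_{m-1}^{(j)}\le\pi_m$. Thus \eqref{claim} holds.

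Draw an $n$-point design with probability proportional to $\phi(\Tc)d_p(\Tc)$, which is \eqref{law}. Some weight is positive since $F$ has rank $p$. For nonsingular designs $(M_\Tc^{-1})_{pp}=d_{p-1}(\Tc)/d_p(\Tc)$, and $d_{p-1}\ge0$ for all designs. So \eqref{claim} gives
\[
\mathbb{E}(M_\Tc^{-1})_{pp}\le\frac{\sum_{|\Tc|=n}\phi(\Tc)d_{p-1}(\Tc)}{\sum_{|\Tc|=n}\phi(\Tc)d_p(\Tc)}\le\frac1\tau=(M_\ell^{-1})_{pp}.
\]
The distribution is unchanged by a linear reparametrization, and any nonzero linear function of $\theta$ can be made the last coordinate. Hence $\mathbb{E}(M_\Tc^{-1})\preceq M_\ell^{-1}$.

If $p>1$, take $\ell=m$ and apply \eqref{scale}. If $p=1$, let $\ell\uparrow n$ along a sequence on which the distributions converge. \qed

\subsection*{Proof of part (b)}

First let $k=p$. The numbers $\eta_i=\gamma\xi_iC_{ii}/\kappa_i$ sum to one, and $M(\xi)\preceq(n/\gamma)\sum_i\eta_if_if_i^\T/C_{ii}$. By the Cauchy--Binet formula and Hadamard's inequality,
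\[
\det M(\xi)\le\Big(\frac n\gamma\Big)^p\sum_{|J|=p}\det M_J\prod_{i\in J}\eta_i\le\Big(\frac n\gamma\Big)^p\frac1{p!}\max_{|J|=p}\det M_J .
\]
The claim follows, since $p!\ge(p/e)^p$ and adding points does not decrease the information.

Now let $k=n-1>p$, and let $Z_q=\sum_{|\Tc|=n}d_q(\Tc)>0$. We first show that, for $t>0$,
\begin{equation}\label{step}
\frac{tQ_{q-1}'(t)}{Q_{q-1}(t)}\le k\quad\Longrightarrow\quad\frac{Z_q}{Z_{q-1}}\ge\frac{Q_q(t)}{Q_{q-1}(t)}.
\end{equation}
Apart from \eqref{g2}, Lemma A1 does not involve $U$ and holds for any positive diagonal $R$. Replacing $R$ by $tR$, we may therefore assume $t=1$. By \eqref{g0} and the eigenvalue bound in Lemma A1, the hypothesis implies $\sum_j\nu_j/(1+\nu_j)\le n-q$. This sum is the mean of the sum of independent Bernoulli variables with generating function $\Pi(t)/\Pi(1)$. Such a law is unimodal, and each mode differs from the mean by less than one (Darroch, 1964). Hence $\pi_{n-q}\ge\pi_{n-q+1}$. By \eqref{g1} this says $Z_q/\tau\ge Z_{q-1}$, which proves \eqref{step}.

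In the spirit of Gurvits (2008), define $\capa Q=\inf_{t>0}Q(t)/t^k$. Each $Q_q$ has nonnegative coefficients, lowest degree $q<k$ and highest degree $N>k$. So the infimum is attained at the unique $t_q$ at which the increasing function $tQ_q'(t)/Q_q(t)$ equals $k$. Applying \eqref{step} at $t_{q-1}$ gives $Z_q/Z_{q-1}\ge\capa Q_q/\capa Q_{q-1}$. Since $Z_p/Z_0$ is a weighted mean of the numbers $\det M_\Tc$,
\[
\max_{|\Tc|=n}\det M_\Tc\ \ge\ \frac{Z_p}{Z_0}\ \ge\ \frac{\capa Q_p}{\capa Q_0}.
\]

It remains to choose $\ell\in(0,k]$. The quantity $Q_p'(1)/Q_p(1)$ is continuous in $\ell$ and tends to $p<k$ as $\ell\to0$. So one of the following two cases occurs.

In the first case $t_p>1$ for $\ell=k$. The second factor in \eqref{Q} increases with $t$. Therefore $\capa Q_p\ge\capa Q_0\cdot\det M_\ell$, and by \eqref{scale} the ratio is at least $(\gamma k/n)^p\det M(\xi)$. This suffices, as $\psi\le1$.

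In the second case $t_p=1$ for some $\ell\le k$. Then $\capa Q_p=Q_0(1)\det M_\ell$. By \eqref{df}, for $t\ge1$,
\[
Q_0(t)/Q_0(1)=\det\{I+(t-1)\tilde CH^{-1}\}\le e^{(t-1)\ell}.
\]
Taking $t=k/\ell$ and using \eqref{scale}, we obtain
\[
\frac{\capa Q_p}{\capa Q_0}\ \ge\ \Big(\frac k\ell\Big)^ke^{\ell-k}\det M_\ell\ \ge\ \Big(\frac{\gamma k}n\Big)^p\Big(\frac k\ell\Big)^{k-p}e^{\ell-k}\det M(\xi).
\]
The function $(k/\ell)^{k-p}e^{\ell-k}$ is smallest at $\ell=k-p$, where it equals $\psi(p/k)^p$. \qed

\subsection*{Proof of part (c)}

Let $\ell<(\sqrt{n+1}-\sqrt p)^2$, which is less than $n$. Reparametrize so that $M_\ell=I$, and put $A=\tilde C-\tilde F\tilde F^\T$. The columns of $H^{-1/2}\tilde F$ are orthonormal. So $I+A=H-\tilde F\tilde F^\T$ has a kernel of dimension $p$. By Weyl's inequalities, the other eigenvalues $\nu_j$ of $A$ are positive and are bounded above by distinct members of the list of eigenvalues of $\tilde C$. By \eqref{df}, $\sum_j\nu_j/(1+\nu_j)\le\ell$.

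Consider the polynomial
\[
G(t)=\det(I+tA)=(1-t)^p\prod_j(1+\nu_jt)=\sum_{s=0}^N\sigma_st^s .
\]
The point $b=1+\sqrt{p/\ell}$ lies above its roots, and
\[
\frac{G'(b)}{G(b)}\le\frac p{b-1}+\ell=:\frac1\alpha,\qquad \frac b\alpha=(\sqrt p+\sqrt\ell)^2<n+1 .
\]
Apply Lemma A3 $n$ times. It shows that $b-n\alpha$ lies above the roots of $G^{(n)}$, and that the logarithmic derivative of $G^{(n)}$ there is at most $1/\alpha$. So every root of $G^{(n)}$ is at most $b-(n+1)\alpha<0$. Consequently $\sigma_n,\dots,\sigma_N$ are nonzero and have the same sign.

Since $G$ has $p$ positive roots, Descartes' rule shows that $\sigma_0,\dots,\sigma_n$ has at least $p$ sign changes. The $(N-n)$th derivative of $\det(zI+A)=\sum_s\sigma_sz^{N-s}$ has as its coefficients positive multiples of $\sigma_0,\dots,\sigma_n$. It has only real roots, so Descartes' rule is exact for it, and it has at least $p$ positive roots.

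By Lemma A4, some $A_\Tc=\tilde C_\Tc-\tilde F_\Tc\tilde F_\Tc^\T$ with $|\Tc|=n$ has $p$ negative eigenvalues. Then $\tilde C_\Tc^{-1/2}\tilde F_\Tc\tilde F_\Tc^\T\tilde C_\Tc^{-1/2}$ has $p$ eigenvalues greater than one, and these are the eigenvalues of $M_\Tc$. Thus $M_\Tc\succ M_\ell$. Now use \eqref{scale} and let $\ell$ increase to $(\sqrt{n+1}-\sqrt p)^2$. As there are finitely many designs, one of them satisfies the limiting inequality. \qed

\section{Proof of Theorem \ref{hard}}

We reduce from label cover. An instance consists of a $d$-regular bipartite multigraph on $n_0$ vertices and a label set $\mathcal L$. For each edge $e=\{v,w\}$ it has two maps $\omega_{e,v},\omega_{e,w}:\mathcal L\to\mathcal L$. A labelling of the vertices satisfies $e$ if these maps send the labels of $v$ and $w$ to the same value.

For each $\zeta>0$ there is an $\mathcal L$ for which it is NP-hard to distinguish two cases: some labelling satisfies all edges, or none satisfies more than a fraction $\zeta$ (Arora et al., 1998; Raz, 1998). The graph may be taken biregular (Feige, 1998). To make it regular, replace each vertex by as many copies as there are vertices on the other side, and join all copies of adjacent vertices. This does not change the optimal fraction.

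Choose a rational $\mu\in(0,1-\gamma)$ with
\begin{equation}\label{mu}
(\gamma+\mu)\{(1-\mu)^{-2}+\mu\}<\gamma+\epsilon .
\end{equation}
Take an integer $J\ge4p/\mu^3$ and $\zeta=\mu^3/(2J^2)$.

We first build a one-parameter model with $f\equiv1$. Its points are the pairs of a vertex and a label. For a vector $b$ on these points, let $b_v\in\mathbb{R}^{\mathcal L}$ be its block at $v$ and let $s_v$ be the sum of the entries of $b_v$. Let $\omega b_v$ be the vector of the sums of $b_v$ over the fibres of $\omega$. Define $C_0$ by
\[
b^\T C_0b=\gamma\|b\|^2+\frac{1-\gamma-\mu}{d}\sum_{e=\{v,w\}}\|\omega_{e,v}b_v-\omega_{e,w}b_w\|^2+\mu\sum_vs_v^2 .
\]
Then $C_0$ has unit diagonal and $C_0\succeq\gamma I$. The information of a set $\Tc$ is the maximum of $(\sum_vs_v)^2/b^\T C_0b$ over nonzero $b$ supported on $\Tc$.

Suppose that a labelling satisfies all edges. Let $\Tc$ be its graph and $b$ the indicator of $\Tc$. Then $|\Tc|=n_0$ and $M_\Tc\ge n_0/(\gamma+\mu)$.

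Suppose instead that no labelling satisfies more than a fraction $\zeta$. Let $|\Tc|\le pn_0$, let $\Tc_v$ be the set of labels chosen at $v$, and put $t_v=|\Tc_v|$. Call $e=\{v,w\}$ bad if $\omega_{e,v}(\Tc_v)$ meets $\omega_{e,w}(\Tc_w)$. Let $\rho_v$ be the fraction of bad edges among those at $v$.

At most a fraction $2p/J$ of all edges touch a vertex with $t_v>J$. Every other bad edge is satisfied with probability at least $J^{-2}$ when each vertex takes a uniform label from $\Tc_v$. So the fraction of bad edges, which is the mean of the $\rho_v$, is at most $2p/J+J^2\zeta\le\mu^3$. Hence at most $\mu^2n_0$ vertices have $\rho_v>\mu$.

Let $b$ be supported on $\Tc$. By the Cauchy--Schwarz inequality, $\|b_v\|^2$ and $\|\omega_{e,v}b_v\|^2$ are both at least $s_v^2/t_v$ when $t_v>0$. On an edge that is not bad, the two projected vectors have disjoint supports. Therefore
\[
b^\T C_0b\ge\sum_{v:\,t_v>0}s_v^2\left\{\frac{(1-\mu)(1-\rho_v)}{t_v}+\mu\right\}.
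\]
A second application of Cauchy--Schwarz gives
\[
M_\Tc\le\sum_{v:\,t_v>0}\left\{\frac{(1-\mu)(1-\rho_v)}{t_v}+\mu\right\}^{-1}\le\frac{|\Tc|}{(1-\mu)^2}+\mu n_0 .
\]

Finally, take $p$ independent copies of this model, one for each parameter, and put $n=pn_0$. Recall that $\lambda_{\min}(M)\le\Phi(M)\le\tr(M)/p$. In the first case we get $\Phi^*\ge n_0/(\gamma+\mu)$. In the second we get $\Phi^*\le n_0\{(1-\mu)^{-2}+\mu\}$. By \eqref{mu}, a number $b$ as in the theorem would distinguish the two cases. \qed

\section{Miscellanea}

The following two lemmas are known, and we include short proofs. The first is due to Marcus, Spielman and Srivastava (2022a). The second, and the use of the two together, follow Ravichandran (2016).

\subsection*{Lemma A3}

\emph{Let $G$ be a polynomial of degree at least two with only real roots. Let $b$ lie above its roots, with $G'(b)/G(b)\le1/\alpha$ for some $\alpha>0$. Then $b-\alpha$ lies above the roots of $G'$, and $G''(b-\alpha)/G'(b-\alpha)\le1/\alpha$.}

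\emph{Proof.} Let $z_i$ be the roots of $G$ and $z$ the largest of them. On $(z,\infty)$ the function $h=G/G'=\{\sum_i(t-z_i)^{-1}\}^{-1}$ is positive and concave, and $h(t)<t-z$. Since $h(b)\ge\alpha$, the point $t=b-\alpha$ lies above $z$, and so above the roots of $G'$. Concavity gives $\alpha\le h(b)\le h(t)+\alpha h'(t)$. Hence $G''(t)/G'(t)=\{1-h'(t)\}/h(t)\le1/\alpha$. \qed

\subsection*{Lemma A4}

\emph{Let $A$ be symmetric of order $N\ge n\ge p$, and put $\chi_A(z)=\det(zI+A)$. There is a set $\Tc$ of size $n$ such that the $p$th largest root of $\chi_{A_\Tc}$ is at least the $p$th largest root of $\chi_A^{(N-n)}$.}

\emph{Proof.} We use induction on $N$, the case $N=n$ being trivial. Let $A_{-i}$ be $A$ without its $i$th row and column. Then $\chi_A'=\sum_i\chi_{A_{-i}}$, and each summand interlaces $\chi_A$. Differentiation preserves interlacing. So the polynomials $\chi_{A_{-i}}^{(N-1-n)}$ have a common interlacer and the same leading coefficient, and their sum is $\chi_A^{(N-n)}$. In such a family, some member has its $p$th largest root at least as large as that of the sum (Marcus, Spielman and Srivastava, 2022b). Apply the induction hypothesis to the corresponding $A_{-i}$. \qed

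\end{document}
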